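# A short proof of the Lárusson–Shafikov theorem on foliations by lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lárusson and Shafikov proved that a foliation by lines with a holomorphic atlas is quasiholomorphic, and that a quasiholomorphic foliation is good. We derive each implication from one elementary observation. For the first, a real-valued holomorphic function is locally constant. For the second, the boundary of a union of leaves is a union of leaves. An independent appendix proves the converse of the first implication, answering a question of theirs.

## 1. The theorem and what is new

Let $\mathcal F$ be a smooth foliation of real dimension one, with no compact leaves, of an $n$-dimensional complex manifold $X$. Each leaf carries its own manifold topology, in which it is a copy of $\mathbb R$. For $x,y$ on the same leaf, $[x,y]$ denotes the closed arc of that leaf between them. A set is *saturated* if it is a union of leaves. The following definitions are from [LS].

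An *interval domain* is a domain that meets every leaf in a nonempty interval. Let $Y$ be a domain meeting every leaf in a possibly empty interval, and let $Y^{\mathcal F}$ be the domain formed by the leaves that meet $Y$. There is a largest interval domain $Z\supset Y$ in $Y^{\mathcal F}$ to which all functions in $\mathcal O(Y)$ extend holomorphically (we reprove this below). The foliation is *good* if, for every such $Y$, the domain $Z$ is locally Stein in $Y^{\mathcal F}$. This means that each boundary point of $Z$ in $Y^{\mathcal F}$ has an open neighbourhood $U$ with $Z\cap U$ Stein.

The foliation is *quasiholomorphic* if, for all $p,q$ on the same leaf, there are an open set $U\ni p$ and a biholomorphism $h$ of $U$ onto an open subset of $X$ such that:

- **(Q1)** $h(p)=q$, and $h(x)$ lies on the leaf of $x$ for all $x\in U$;
- **(Q2)** for each $a\in U$ and $b\in[a,h(a)]$, there is a biholomorphism $k$ of $U$ onto an open subset of $X$ with $k(a)=b$ and $k(x)\in[x,h(x)]$ for all $x\in U$.

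Both conditions persist when $U$ is shrunk about $p$.

Finally, $\mathcal F$ has a *holomorphic atlas* if $X$ is covered by holomorphic charts in which $\mathcal F$ is spanned by $\partial/\partial\operatorname{Re}z_1$.

**Theorem 1** (the Main Theorem of [LS]).

(a) *If $\mathcal F$ is quasiholomorphic, then $\mathcal F$ is good.*

(b) *If $\mathcal F$ has a holomorphic atlas, then $\mathcal F$ is quasiholomorphic.*

### Previous work

For subgraphs in a box foliated by parallel segments, (a) is the schlichtness lemma of Trépreau [T, Lemma 1.2]. As recorded in [LS], that lemma also appears in the 1985 thesis of Stensønes and in [C, Lemma 1], and it has a precursor in work of Vladimirov. The only earlier proof of Theorem 1 that I know is the original one [LS, Theorems 3 and 4].

That proof of (a) constructs $Z$ by gluing over all admissible interval domains. If $Z$ is not locally Stein, it transports a local extension to an endpoint of an interval $Z\cap L$, where $L$ is a leaf. It then glues the extension on and contradicts maximality. Three topological assertions are left to the reader:

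1. Two admissible interval domains have connected intersection.
2. The domain $Z$ is locally connected at the endpoint.
3. The enlarged set contains a strictly larger interval domain.

The original proof of (b) composes the flows of a chain of local vector fields, chosen subject to seven conditions.

### What is new

For (a), we lift the foliation to a space of germs. There $Z$ becomes a saturated set, so its boundary is saturated too, and the theorem follows from the connectedness of an arc. No endpoint is chosen, nothing is glued onto $Z$, and none of the three assertions above is needed.

For (b), we observe that the local vector fields are unique up to real constants. One vector field therefore serves along a whole arc, and its flow replaces the chain.

The appendix shows that (Q1) alone implies the existence of a holomorphic atlas. It is not used in the proof of Theorem 1.

The space of germs is the classical tool for constructing envelopes of holomorphy; see [JP]. The idea of continuing along leaves, and the use of $k$ to transport a local extension, are due to [LS].

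## 2. Two standard facts

**(F)** *In a foliated manifold, the interior and the boundary of a saturated set are saturated.*

Indeed, a set is saturated exactly when its trace on every flow box $(-1,1)\times T$ has the form $(-1,1)\times A$. This property passes to interiors and boundaries.

The second fact is the Cartan–Thullen theorem, which [LS] also uses. Let $D$ be an open subset of the unit ball $U\subset\mathbb C^n$. Call $a\in U$ an *extension point* of $D$ if there are open sets $V\subset U$ and $W\subset D\cap V$, with $a\in V\cap\overline W$, such that every function in $\mathcal O(D)$ agrees on $W$ with a function in $\mathcal O(V)$.

**(CT)** *If $D$ contains all its extension points, then $D$ is Stein.*

In its usual form [H, Definition 2.5.1 and Theorem 2.5.5], the theorem says that if $D$ is not Stein, then this extension property holds for some domain $V\subset\mathbb C^n$ with $V\not\subset D$ and some component $W$ of $D\cap V$. Take $a\in V\cap\partial W$. Then $a\notin D$. Also $|a|<1$, since otherwise $1/(1-\langle z,a\rangle)$ would not extend. Replacing $V$ by $V\cap U$ gives (CT).

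## 3. Proof of Theorem 1(a)

Replace $X$ by $Y^{\mathcal F}$, so that $Y$ meets every leaf. Put $I=\mathcal O(Y)$ and collect all these functions into one map $\Phi=(f)_{f\in I}:Y\to\mathbb C^I$. Call a map from an open subset of $X$ to $\mathbb C^I$ holomorphic if all its components are.

Let $\pi:E\to X$ be the space of germs $\Psi_x$ of such maps, with the usual sheaf topology. Then $\pi$ is a local homeomorphism, and $E$ is Hausdorff by the identity theorem. Pull $\mathcal F$ back to $E$. Each leaf of $E$ projects injectively onto an open interval in a leaf of $X$, because a locally injective continuous map from an arc to $\mathbb R$ is strictly monotone.

**Step 1: the domain $Z$.** Let $S$ be the union of the leaves of $E$ that meet the open set $\{\Phi_y:y\in Y\}$. The interior of $S$ contains this set and is saturated by (F), so $S$ is open.

For each leaf $L$ of $X$, the germs of $\Phi$ along the interval $Y\cap L$ lie on one leaf of $E$. Thus $S$ has exactly one leaf over $L$. It follows that $\pi$ maps $S$ homeomorphically onto an interval domain $Z\supset Y$. The inverse map is a continuous section of $E$, so $\Phi$ extends holomorphically to $Z$, with
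$$S=\{\Phi_z:z\in Z\}.$$

If $\Phi|_Y$ extends to another interval domain $Z'\supset Y$, then the germs of that extension along $Z'\cap L$ also lie on one leaf, and this leaf meets $S$. Hence $Z'\subset Z$. So $Z$ is the domain in the definition of goodness.

**Step 2: the boundary of $S$.** Put $R=\pi(\partial S)$. Since $E$ is Hausdorff, the image $S$ of a continuous section over $Z$ is closed in $\pi^{-1}(Z)$. It is also open, so $R\cap Z=\varnothing$. By (F), $\partial S$ is a union of leaves. Therefore
$$Z\text{ and }R\text{ are disjoint, and each meets every leaf in an open set.}\tag{$*$}$$

**Step 3: $Z$ is locally Stein.** Given $p\in\partial Z$, choose $q\in Z$ on its leaf, and take $U$ and $h$ as in (Q1) and (Q2). Shrink $U$ to a coordinate ball with $h(U)\subset Z$, and put $D=Z\cap U$. Let $a$ be an extension point of $D$, with associated sets $V$ and $W$. By (CT), it suffices to show that $a\in Z$.

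Let $b$ be any point of $[a,h(a)]$, and take $k$ from (Q2). For $x\in D$ we have $k(x)\in[x,h(x)]\subset Z$. So $\Phi\circ k$ is holomorphic on $D$, and hence agrees on $W$ with a holomorphic map $\Psi:V\to\mathbb C^I$.

The map $\Psi\circ k^{-1}$ is holomorphic near $b$. It equals $\Phi$ on the open set $k(W)$, whose closure contains $b$. Its germ at $b$ therefore lies in $\overline S=S\cup\partial S$, and so $b\in Z\cup R$.

Thus the arc $[a,h(a)]$ lies in $Z\cup R$. It is connected and $h(a)\in Z$, so by $(*)$ it lies in $Z$. In particular, $a\in Z$. ∎

## 4. Proof of Theorem 1(b)

Regard a holomorphic vector field as a real vector field $\xi$ whose components $\xi z_1,\dots,\xi z_n$ in holomorphic coordinates are holomorphic. Its local flow consists of biholomorphisms.

In a chart of the atlas, a field tangent to $\mathcal F$ has the form $u\,\partial/\partial\operatorname{Re}z_1$ with $u$ real. It is holomorphic exactly when $u$ is locally constant. So the holomorphic fields tangent to $\mathcal F$ form a locally constant sheaf with stalk $\mathbb R$. Consequently, every simply connected domain in $X$ carries such a field without zeros.

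Given $p,q$ on one leaf, take such a field $\xi$ on a tubular neighbourhood of a slightly longer open arc containing $[p,q]$. Let $\phi_t$ be its flow. After changing the sign of $\xi$ if necessary, $q=\phi_\tau(p)$ for some $\tau\ge0$. Choose an open set $U\ni p$ on which $\phi_t$ is defined for $0\le t\le\tau$.

For $x\in U$, the path $t\mapsto\phi_t(x)$, $0\le t\le\tau$, moves with nonzero speed along a line, so it traces out exactly $[x,\phi_\tau(x)]$. Hence $h=\phi_\tau$ satisfies (Q1), and (Q2) holds with $k=\phi_t$, where $t\in[0,\tau]$ is chosen so that $\phi_t(a)=b$. ∎

This completes the proof of Theorem 1.

**Remarks.**

1. A locally Stein domain in a Stein manifold is Stein [DG]. So if $X$ is Stein and $\mathcal F$ is quasiholomorphic, every interval domain $Y$ has the interval domain $Z$ as its envelope of holomorphy. This is the global schlichtness lemma of [LS].

2. Section 3 works for any family $I\subset\mathcal O(Y)$, and it uses the connectedness of $Y$ only to see that $Z$ is connected. It therefore also gives the variant [LS, Theorem 3], in which $\mathcal F$ is defined only outside a closed subset $A$ of $X$ with $A\subset Y$. Apply the argument in $X\setminus A$ to the restrictions of the functions in $\mathcal O(Y)$ to $Y\setminus A$, and add $A$ to the resulting set.

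## Appendix. The converse of Theorem 1(b)

Lárusson and Shafikov ask whether every quasiholomorphic foliation has a holomorphic atlas. Following a suggestion of their referee, they prove this for Riemann surfaces under an additional hypothesis on the leaves [LS, Proposition 9]. It holds in general.

**Theorem 2.** *Suppose that for all $p,q$ on the same leaf there are $U$ and $h$ satisfying (Q1). Then $\mathcal F$ has a holomorphic atlas. Hence quasiholomorphicity is equivalent to the existence of a holomorphic atlas, and (Q2) can be dropped from its definition.*

*Proof.* **Reduction to a dense set.** Each point of $X$ lies in a coordinate ball $\Omega$ on which $\mathcal F$ is spanned by a smooth field
$$\eta=e^{i\theta}(1,m_2,\dots,m_n):\Omega\to\mathbb C^n,\qquad \theta\text{ real},\quad|\theta|<\pi/8 .$$
For smooth real $u$, the field $\pm e^u\eta$ is holomorphic exactly when $u+i\theta$ and all the $m_\nu$ are holomorphic. So $\mathcal F$ is spanned by a holomorphic field on a ball in $\Omega$ exactly when
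$$\partial\bar\partial\theta=0,\qquad \bar\partial m_2=\dots=\bar\partial m_n=0$$
on that ball.

These equations hold throughout $\Omega$ if they hold on a dense subset. A holomorphic field without zeros equals $\partial/\partial\operatorname{Re}z_1$ in suitable local holomorphic coordinates. It thus suffices to find, in each nonempty open $\Omega'\subset\Omega$, a ball on which a holomorphic field spans $\mathcal F$.

**Leaf-preserving maps near the identity.** Fix a complete Riemannian metric on $X$. Let $\ell(x,y)$ be the length of $[x,y]$, and let $G_N$ be the set of pairs $(x,y)$ on a common leaf with $\ell(x,y)\le N$.

The set $G_N$ is closed in $X\times X$, and $\ell$ is continuous on it. To see this, let $(x_j,y_j)\in G_N$ tend to $(x,y)$. Every subsequence has a further subsequence along which the lengths and initial unit tangent vectors of the arcs converge. The arcs then converge to a unit-speed leaf path from $x$ to $y$. Since the leaf is a line, this path has length $\ell(x,y)$.

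Fix $p\in\Omega'$. For each of the uncountably many $q\in\Omega'$ on its leaf, (Q1) gives a map $h_q:U_q\to\Omega'$, where $U_q\subset\Omega'$ is a ball centred at $p$. The ball $U_q$ is the union of the relatively closed sets
$$\{x\in U_q:(x,h_q(x))\in G_N\},\qquad N\in\mathbb N.$$
By Baire's theorem, one of them contains a ball with rational centre and radius. Hence a single ball $B_0$ and a single $N$ serve for uncountably many $q$.

The corresponding maps $h_q|_{B_0}$ are distinct, by the identity theorem and because $h_q(p)=q$. The space $\mathcal O(B_0)^n$ is separable and metrizable, so among these maps there are $h$ and $h_j\ne h$ with $h_j\to h$ locally uniformly.

Fix a ball $B\Subset B_0$. For large $j$, the map $g_j=h^{-1}\circ h_j:\overline B\to B_0$ is defined, is not the identity, and satisfies $(x,g_j(x))\in G_{2N}$. Moreover, $g_j\to\mathrm{id}$ uniformly. By the continuity of $\ell$ on $G_{2N}$, we get $\ell(x,g_j(x))\to0$ uniformly on $\overline B$.

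**Rescaling.** It follows that $g_j(x)$ is reached from $x$ by flowing along $\eta$ for a real time $t_j(x)$, where $t_j\to0$ uniformly. Therefore
$$v_j(x):=g_j(x)-x=t_j(x)\bigl(\eta(x)+\varepsilon_j(x)\bigr),\qquad \varepsilon_j\to0\text{ uniformly on }B.\tag{1}$$
For large $j$, the first component $w_j$ of the holomorphic map $v_j$ thus satisfies
$$|\operatorname{Im}w_j|\le|\operatorname{Re}w_j|,\qquad |v_j|\le C|w_j|,\tag{2}$$
with $C$ independent of $j$. Since $v_j\not\equiv0$, (2) and the open mapping theorem show that $w_j$ has no zeros in $B$. So $\operatorname{Re}w_j$ has constant sign, and by (1) this is the sign of $t_j$.

Fix $x_0\in B$ and put $\xi_j=v_j/t_j(x_0)$. Then $\xi_j(x_0)\to\eta(x_0)$. The first components of the $\xi_j$ have positive real part and are bounded at $x_0$, so they are locally uniformly bounded by the Schwarz lemma. By (2), so are the $\xi_j$.

By Montel's theorem, a subsequence converges to a holomorphic map $\xi:B\to\mathbb C^n$ with $\xi(x_0)=\eta(x_0)\ne0$. By (1), $\xi(x)\in\mathbb R\,\eta(x)$ for all $x\in B$. So $\xi$ spans $\mathcal F$ near $x_0$. ∎
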